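\documentclass[11pt,a4paper,twoside]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\dint}{\textup{d}}
\newcommand{\rate}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Law}{Law}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\title{\bf A short proof of the large deviation principles for Haar matrices and random projections of product distributions}
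\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
We give short proofs of the four large deviation principles (LDPs) of Kabluchko and Prochno [Ann.\ Inst.\ Henri Poincar\'e Probab.\ Stat.\ 60 (2024), 990--1024]. They concern the Stiefel manifold, the orthogonal group, and random $k$-dimensional projections of $\ell_p$-balls and of product distributions. All large deviation estimates come from one Gaussian likelihood ratio, and the results on projections follow by sorting the columns of a matrix by length. The proofs use no matrix variate $t$-distributions, projective limits, point processes, or multivariate uniqueness theorem for linear forms. They also show that the product distribution need only be centered rather than symmetric, and that finite variance suffices for an LDP with a variational rate function.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

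\subsection{Introduction}

Most low-dimensional marginals of a high-dimensional isotropic convex body are nearly Gaussian \cite{K2007}, whereas the atypical behavior of its projections depends on the body. Since the work of Gantert, Kim, and Ramanan \cite{GKR2017}, this dependence has been studied through large deviation principles (LDPs); see the survey \cite{P2024}. Johnston, Kabluchko, and Prochno \cite{JKP2022} regarded the projection of the uniform distribution on a cube onto a random line as a random probability measure and proved an LDP for it. Kabluchko and Prochno \cite{KP2024} extended this to $k$-dimensional projections of $\ell_p$-balls and of symmetric product distributions. They also proved LDPs for Haar distributed Stiefel and orthogonal matrices, with a log-determinant as rate function. The purpose of this paper is to give simpler proofs of these four theorems.

A closely related result for a single row had been obtained by Barthe, Gamboa, Lozada-Chang, and Rouault \cite{BGLR2010}. Kim and Ramanan \cite{KR2023} proved an LDP for a different object, the empirical measure of the rescaled columns of a Stiefel matrix. Among later works, Kaufmann, Sambale, and Th\"ale \cite{KST2022} treat $p$-radial distributions, taking the theorem on product distributions as an input, and Tuchel \cite{T2025} proves moderate deviation counterparts of the two matrix LDPs. We know of no proof of the four theorems other than the original one.

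Let us recall how that proof goes. The corners of a Haar matrix have an inverted matrix variate $t$-distribution, whose density gives a finite-dimensional LDP. This is lifted to infinite matrices using the Dawson--G\"artner theorem. For projections, the columns are encoded as a point process, and a second LDP is proved in the vague topology, using the density again together with the conditional law of the remaining columns. Finally, the space of point configurations is shown to be compact and is embedded homeomorphically into the space of probability measures. Injectivity of the embedding is a multivariate version of a theorem of Marcinkiewicz, proved by induction on $k$.

We replace these steps by three observations.
\begin{enumerate}
\item Give a Gaussian $k\times n$ matrix the mean $B$, and multiply the covariance of its columns by $\id-BB^*$. The associated orthonormal frame is then close to $B$ in \emph{all} entries, and the normalized log-likelihood ratio is close to $-\frac12\log\det(\id-BB^*)$. This gives the lower bound. The same likelihood ratio gives the upper bound, because the frame is independent of the Gram matrix.
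\item The lower bound thus holds for uniform neighborhoods, while the upper bound is unaffected by permuting columns. On matrices whose columns are sorted by length, uniform and entrywise convergence agree. The two bounds therefore pass directly to the projected measures.
\item The rate depends on a matrix $A$ only through $AA^*$, and a quadratic form can be recovered one direction at a time. So the one-dimensional argument of Marcinkiewicz is enough.
\end{enumerate}

Several ingredients are borrowed. Change of measure is Cram\'er's classical method, and the polar decomposition of a Gaussian matrix is standard \cite{J1954}. Gaussian tilting, combined with the independence of length and direction, is familiar from the work on spherical integrals of Guionnet and Ma\"ida \cite{GM2005}; see also \cite{M2007}. Sorting was used for $k=1$ in \cite{JKP2022}. It was set aside for $k\geq2$ in \cite[Remark 6.2]{KP2024} because ties and signs cannot be resolved canonically; this does not matter here, since we need no injective parametrization. The union bound over column positions, the product formula for characteristic functions, and the reduction of $\ell_p$-balls to product measures are as in \cite{KP2024}. The comparison of cumulants is due to Marcinkiewicz \cite{M1939} and was adapted to this setting in \cite[Lemma 6.4]{KP2024}. We include its proof, and we use no result of \cite{JKP2022} or \cite{KP2024}.

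\subsection{Main results}

All matrices are real. We pad a matrix with zeros whenever a larger format is needed, and write $C_j(A)$ for the $j$th column of $A$. Let $\mathcal S_2$ be the class of matrices with square summable entries and $\|\cdot\|$ the operator norm. For $A\in\R^{\N\times\N}$ put
\begin{equation}\label{eq:rate}
\rate(A):=
\begin{cases}
-\frac12\log\det(\id-AA^*) &:\ A\in\mathcal S_2\text{ and }\|AA^*\|<1,\\
+\infty &:\ \text{otherwise}.
\end{cases}
\end{equation}
Here $\det(\id-AA^*)=\prod_i(1-s_i(A)^2)$ is the Fredholm determinant, where $s_1(A)\geq s_2(A)\geq\ldots$ are the singular values. If $A$ has $k$ rows, it is the usual $k\times k$ determinant. Theorems \ref{thm:A}--\ref{thm:D} below are Theorems A--D of \cite{KP2024}.

\medskip\noindent
\textbf{Stiefel and orthogonal matrices.}
For $n\geq k$, let $V_{k,n}$ be Haar distributed on the Stiefel manifold $\mathbb V_{k,n}=\{V\in\R^{k\times n}:VV^*=\id\}$, and let $O^{(n)}$ be Haar distributed on the orthogonal group $\mathcal O(n)$. The spaces $[-1,1]^{k\times\infty}$ and $[-1,1]^{\N\times\N}$ carry the product topology, in which they are compact and metrizable.

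\begin{thmalpha}[Stiefel matrices]\label{thm:A}
For every $k\in\N$, the sequence $(V_{k,n})_{n\geq k}$ obeys an LDP on $[-1,1]^{k\times\infty}$ with speed $n$. Its rate function is $\rate$, which is good and convex.
\end{thmalpha}

\begin{thmalpha}[Orthogonal matrices]\label{thm:B}
The sequence $(O^{(n)})_{n\in\N}$ obeys an LDP on $[-1,1]^{\N\times\N}$ with speed $n$. Its rate function is $\rate$, which is good and convex.
\end{thmalpha}

\medskip\noindent
\textbf{Random projections.}
Fix $k\in\N$ and let $\mathcal M_1(\R^k)$ be the space of probability measures on $\R^k$ with the weak topology. Put
\[
\cC:=\big\{A\in\R^{k\times\infty}: A\in\mathcal S_2,\ \|AA^*\|\leq1\big\}.
\]
Let $Y=(Y_j)_{j\in\N}$ be centered i.i.d.\ random variables with variance $\sigma^2\in(0,\infty)$, and let $N_k$ be an independent standard Gaussian vector in $\R^k$. For $A\in\cC$ define
\[
\nu_A^Y:=\Law\Big(\sum_{j=1}^\infty C_j(A)Y_j+\sigma(\id-AA^*)^{1/2}N_k\Big),
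\]
where the series converges in $L^2$. For a deterministic $V\in\mathbb V_{k,n}$, let $\mu_V$ be the image under $V$ of the uniform distribution on $n^{1/p}\mathbb B_p^n=\{x\in\R^n:\sum_j|x_j|^p\leq n\}$, and let $\widetilde\mu_V$ be the image under $V$ of the law of $(Y_1,\ldots,Y_n)$. Substituting $V=V_{k,n}$ gives random elements of $\mathcal M_1(\R^k)$.

\begin{thmalpha}[Projections of $\ell_p^n$-balls]\label{thm:C}
Let $1\leq p<\infty$, $p\neq2$, and let $Z=(Z_j)_{j\in\N}$ be i.i.d.\ with density proportional to $e^{-|x|^p/p}$. Then $(\mu_{V_{k,n}})_{n\geq k}$ obeys an LDP on $\mathcal M_1(\R^k)$ with speed $n$ and a good rate function. This function equals $-\frac12\log\det(\id-AA^*)$ at $\nu_A^Z$ whenever $A\in\cC$ and $\|AA^*\|<1$, and it equals $+\infty$ at all other measures.
\end{thmalpha}

\begin{thmalpha}[Projections of product measures]\label{thm:D}
Let $Y_1$ be symmetric and non-Gaussian, with positive variance and finite moments of all orders. Then $(\widetilde\mu_{V_{k,n}})_{n\geq k}$ obeys an LDP on $\mathcal M_1(\R^k)$ with speed $n$ and a good rate function. This function equals $-\frac12\log\det(\id-AA^*)$ at $\nu_A^Y$ whenever $A\in\cC$ and $\|AA^*\|<1$, and it equals $+\infty$ at all other measures.
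\end{thmalpha}

\medskip\noindent
\textbf{Weaker assumptions.}
Our proof separates the existence of the LDP from the identification of its rate function, and so gives the following extension of Theorem \ref{thm:D}.

\begin{thmalpha}[Centered product measures]\label{thm:E}
Let $Y_1$ be centered with variance $\sigma^2\in(0,\infty)$.
\begin{enumerate}
\item[(i)] The sequence $(\widetilde\mu_{V_{k,n}})_{n\geq k}$ obeys an LDP on $\mathcal M_1(\R^k)$ with speed $n$ and good rate function
\[
\J(\nu):=\inf\big\{\rate(A):A\in\cC,\ \nu_A^Y=\nu\big\},\qquad\inf\varnothing:=+\infty.
\]
\item[(ii)] If $Y_1$ is non-Gaussian and has finite moments of all orders, then $\nu_A^Y$ determines $AA^*$. Consequently, $\J(\nu_A^Y)=\rate(A)$ for all $A\in\cC$.
\end{enumerate}
\end{thmalpha}

In particular, ``symmetric'' may be replaced by ``centered'' in Theorem \ref{thm:D}. This extension was left open in \cite[Remark 6.6]{KP2024}.

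\subsection*{Organization of the paper}

Section \ref{sec:prelim} fixes notation and records the properties of $\rate$ that we need. Section \ref{sec:A} contains the change of measure and the proof of Theorem \ref{thm:A}, and Theorem \ref{thm:B} follows in Section \ref{sec:B}. Section \ref{sec:C} reduces Theorem \ref{thm:C} to Theorem \ref{thm:D}, which is proved together with Theorem \ref{thm:E} in Section \ref{sec:D}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $|x|$ for the Euclidean norm of a vector and put $\|A\|_\infty:=\sup_{i,j}|A_{ij}|$. The matrix $A^{[m]}$ is obtained from $A$ by setting to zero all entries outside the upper left $m\times m$ corner. The cylinders
\[
U(A,m,\eps):=\big\{M:\|M^{[m]}-A^{[m]}\|_\infty<\eps\big\},\qquad m\in\N,\ \eps>0,
\]
form a base of open neighborhoods of $A$ in the product topology.

\subsection{Large deviations}

Random elements $\xi_n$ of a separable metric space $(S,d)$ obey an LDP with speed $n$ and good rate function $\mathcal I:S\to[0,+\infty]$ if the sets $\{\mathcal I\leq c\}$, $c<\infty$, are compact and
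\[
\limsup_{n\to\infty}\frac1n\log\Pro[\xi_n\in F]\leq-\inf_F\mathcal I,
\qquad
\liminf_{n\to\infty}\frac1n\log\Pro[\xi_n\in U]\geq-\inf_U\mathcal I
\]
for all closed $F$ and open $U$. We need one general fact, and only for Theorem \ref{thm:C}: the same LDP then holds for $\xi_n'$ if $d(\xi_n,\xi_n')$ is bounded by a deterministic null sequence. This is a special case of exponential equivalence \cite[Theorem 4.2.13]{DZ2010}.

\subsection{The log-determinant}

For $B\in\R^{k\times m}$ and a symmetric positive definite $T\in\R^{k\times k}$ put
\[
L_T(B):=\frac12\Big(\log\det T+k-\Tr\big[T(\id-BB^*)\big]\Big).
\]

\begin{lemma}\label{lem:rate}
For all $A\in\R^{\N\times\N}$ and $B\in\R^{k\times m}$,
\[
\rate(A)=\sup_{\ell\in\N}\rate(A^{[\ell]})=\lim_{\ell\to\infty}\rate(A^{[\ell]})
\qquad\text{and}\qquad
\rate(B)=\sup_T L_T(B).
\]
If $\rate(B)<\infty$, the last supremum is attained at $T=(\id-BB^*)^{-1}$. Moreover, $\rate$ is convex and lower semi-continuous in the product topology.
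\end{lemma}

\begin{proof}
On $\mathcal S_2$ we have $\rate(A)=\sum_if(s_i(A))$, where $f(s)=-\frac12\log(1-s^2)$ for $s<1$ and $f(s)=+\infty$ for $s\geq1$. The function $f:[0,\infty)\to[0,+\infty]$ is continuous and non-decreasing, and $f(s)\geq s^2/2$. If $A\in\mathcal S_2$, then $\|A-A^{[\ell]}\|\to0$, and the formula $s_i(A)=\inf\{\|A-R\|:\operatorname{rank}R<i\}$ shows that $s_i(A^{[\ell]})\uparrow s_i(A)$. Hence $\rate(A^{[\ell]})\uparrow\rate(A)$ by monotone convergence. If $A\notin\mathcal S_2$, then $\rate(A^{[\ell]})\geq\frac12\sum_{i,j\leq\ell}A_{ij}^2\to\infty$.

Next, let $D=\id-BB^*$. If $D$ is positive definite and $\lambda_1,\ldots,\lambda_k$ are the eigenvalues of $D^{1/2}TD^{1/2}$, then
\[
L_T(B)-\rate(B)=\frac12\sum_{i=1}^k(\log\lambda_i+1-\lambda_i)\leq0,
\]
with equality for $T=D^{-1}$. Otherwise, $\langle Du,u\rangle\leq0$ for some unit vector $u$, and $L_T(B)\to\infty$ for $T=\id+\lambda uu^*$ as $\lambda\to\infty$.

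Finally, $L_T(B)$ is a constant plus $\frac12\sum_j|T^{1/2}C_j(B)|^2$. So the two formulas exhibit $\rate$ as a supremum of continuous convex functions, each depending on finitely many entries.
\end{proof}

Since the spaces in Theorems \ref{thm:A} and \ref{thm:B} are compact, $\rate$ is good and convex on both.

\section{Proof of Theorem \ref{thm:A} -- Stiefel matrices}\label{sec:A}

\subsection{Step 1 -- A Gaussian likelihood ratio}

Let $n\geq m\geq k$, and let $P_n$ be the law of a $k\times n$ matrix $G$ with independent $\mathcal N(0,1/n)$ entries. We regard
\[
W:=GG^*\qquad\text{and}\qquad V:=W^{-1/2}G\in\mathbb V_{k,n}
\]
as almost everywhere defined functions of $G$. For $O\in\mathcal O(n)$, the map $G\mapsto GO$ preserves $P_n$ and sends $(W,V)$ to $(W,VO)$. The conditional law of $V$, given any event of positive probability defined by $W$, is therefore invariant under the transitive action of $\mathcal O(n)$ on $\mathbb V_{k,n}$. Hence, under $P_n$, the matrix $V$ is \emph{Haar distributed and independent of $W$}. Moreover,
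\begin{equation}\label{eq:lln}
W\to\id\qquad\text{and}\qquad\|G\|_\infty\to0\qquad\text{in $P_n$-probability},
\end{equation}
by the law of large numbers and the fourth moment bound $P_n[\|G\|_\infty\geq\eps]\leq3k/(n\eps^4)$.

Fix $B\in\R^{k\times m}$ and a symmetric positive definite $T\in\R^{k\times k}$. Let $Q_n$ be the image of $P_n$ under $G\mapsto B+T^{-1/2}G$. Dividing the two Gaussian densities and using $GB^*=W^{1/2}V^{[m]}B^*$, we get
\begin{align*}
\frac2n\log\frac{\dint Q_n}{\dint P_n}
&=\log\det T+\Tr[GG^*]-\Tr\big[T(G-B)(G-B)^*\big]\\
&=\log\det T+\Tr W-\Tr\big[T\big(W-2W^{1/2}V^{[m]}B^*+BB^*\big)\big].
\end{align*}
The right-hand side is a continuous function of $(W,V^{[m]})$ which does not depend on $n$, and its value at $(\id,B)$ is $2L_T(B)$. Thus, for every $\delta>0$, all sufficiently small $\eps>0$, and all $n\geq m$,
\begin{equation}\label{eq:ratio}
\Big|\frac1n\log\frac{\dint Q_n}{\dint P_n}-L_T(B)\Big|\leq\delta
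\qquad\text{on}\qquad
E_\eps:=\big\{\|W-\id\|<\eps,\ \|V^{[m]}-B\|_\infty<\eps\big\}.
\end{equation}

\subsection{Step 2 -- Local bounds}

\begin{lemma}\label{lem:local}
Let $m\geq k$ and $B\in\R^{k\times m}$.
\begin{enumerate}
\item[(a)] For every real $c<\rate(B)$ there is $\eps>0$ such that $\Pro[V_{k,n}\in U(B,m,\eps)]\leq e^{-cn}$ for all large $n$.
\item[(b)] For every $\eps>0$ we have $\liminf_{n\to\infty}\frac1n\log\Pro[\|V_{k,n}-B\|_\infty<\eps]\geq-\rate(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:rate} we can choose $T$ and $\delta>0$ with $L_T(B)-\delta>c$. Take $\eps$ as in \eqref{eq:ratio}. By independence,
\[
P_n\big[\|W-\id\|<\eps\big]\cdot\Pro\big[V_{k,n}\in U(B,m,\eps)\big]
=P_n[E_\eps]\leq e^{-n(L_T(B)-\delta)}Q_n[E_\eps]\leq e^{-n(L_T(B)-\delta)}.
\]
The first factor tends to $1$ by \eqref{eq:lln}.

(b) We may assume that $\rate(B)<\infty$. Take $T=(\id-BB^*)^{-1}$, so that $L_T(B)=\rate(B)$. If $G$ has law $P_n$, then $G'=B+T^{-1/2}G$ has law $Q_n$. By \eqref{eq:lln},
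\[
\|G'-B\|_\infty\to0\qquad\text{and}\qquad G'(G')^*\to BB^*+T^{-1}=\id
\]
in probability; the cross terms vanish because $GB^*$ involves only $m$ columns of $G$. Since $k$ is fixed, it follows that $W\to\id$ and $\|V-B\|_\infty\to0$ in $Q_n$-probability. Hence the event
\[
E_\eps':=\big\{\|W-\id\|<\eps,\ \|V-B\|_\infty<\eps\big\}\subset E_\eps
\]
satisfies $Q_n[E_\eps']\to1$ for every $\eps>0$. Given $\delta>0$, we may decrease $\eps$ so that \eqref{eq:ratio} holds. Then
\[
\Pro\big[\|V_{k,n}-B\|_\infty<\eps\big]\geq P_n[E_\eps']\geq e^{-n(\rate(B)+\delta)}Q_n[E_\eps'].
\]
As $\delta$ is arbitrary, the claim follows.
\end{proof}

\subsection{Step 3 -- Global bounds}

We prove both bounds of Theorem \ref{thm:A} in the stronger form needed for projections.

\begin{proposition}\label{prop:global}
Let $F\subset[-1,1]^{k\times\infty}$ be closed, let $A\in[-1,1]^{k\times\infty}$, and let $\eps>0$. Then
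\begin{align}
\limsup_{n\to\infty}\frac1n\log\Pro\big[V_{k,n}\Pi\in F\text{ for some $n\times n$ permutation matrix }\Pi\big]&\leq-\inf_F\rate,\label{eq:upper}\\
\liminf_{n\to\infty}\frac1n\log\Pro\big[\|V_{k,n}-A\|_\infty<\eps\big]&\geq-\rate(A).\label{eq:lower}
\end{align}
\end{proposition}

\begin{proof}
Let $c<\inf_F\rate$. For each $M\in F$, Lemma \ref{lem:rate} gives $m\geq k$ with $\rate(M^{[m]})>c$. Lemma \ref{lem:local}(a) then gives a cylinder around $M$, depending on the first $m$ columns, which contains $V_{k,n}$ with probability at most $e^{-cn}$ for large $n$. Finitely many of these cylinders, with parameters $m_1,\ldots,m_r$, cover the compact set $F$. There are at most $n^{m_i}$ ways to select the first $m_i$ columns of $V_{k,n}\Pi$, and the columns of $V_{k,n}$ are exchangeable. So the probability in \eqref{eq:upper} is at most $\sum_{i=1}^rn^{m_i}e^{-cn}$ for large $n$, which proves \eqref{eq:upper}.

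For \eqref{eq:lower} we may assume that $A\in\mathcal S_2$. Choose $m\geq k$ with $\|A-A^{[m]}\|_\infty<\eps/2$, apply Lemma \ref{lem:local}(b) to $A^{[m]}$ and $\eps/2$, and use $\rate(A^{[m]})\leq\rate(A)$.
\end{proof}

The identity is a permutation matrix, and every neighborhood of $A$ contains a $\|\cdot\|_\infty$-ball around $A$. Theorem \ref{thm:A} follows. \qed

\section{Proof of Theorem \ref{thm:B} -- orthogonal matrices}\label{sec:B}

The first $m$ rows of $O^{(n)}$ are distributed as $V_{m,n}$, so for $n\geq m$,
\[
\Pro\big[O^{(n)}\in U(A,m,\eps)\big]=\Pro\big[V_{m,n}\in U(A^{[m]},m,\eps)\big]\geq\Pro\big[\|V_{m,n}-A^{[m]}\|_\infty<\eps\big].
\]
We apply Lemma \ref{lem:local} with $k=m$ and $B=A^{[m]}$. Part (b) and the inequality $\rate(A^{[m]})\leq\rate(A)$ give the lower bound, since every neighborhood of $A$ contains a cylinder $U(A,m,\eps)$. Now let $F$ be closed and $c<\inf_F\rate$. For each $A\in F$ choose $m$ with $\rate(A^{[m]})>c$. By part (a), some cylinder around $A$ has probability at most $e^{-cn}$ for large $n$. Finitely many such cylinders cover $F$, which gives the upper bound. \qed

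\section{Proof of Theorem \ref{thm:C} -- projections of \texorpdfstring{$\ell_p^n$}{lpn}-balls}\label{sec:C}

Let $Z^{(n)}=(Z_1,\ldots,Z_n)$, and let $\tau$ be uniform on $[0,1]$ and independent of $Z$. The representation of Schechtman and Zinn \cite{SZ1990} states that $R_nZ^{(n)}$ is uniformly distributed on $n^{1/p}\mathbb B_p^n$, where
\[
R_n:=\tau^{1/n}\Big(\frac1n\sum_{j=1}^n|Z_j|^p\Big)^{-1/p}.
\]
Since $\E|Z_1|^p=1$, we have $R_n\to1$ in probability. For every $V\in\mathbb V_{k,n}$ we have $\E|VZ^{(n)}|^2=k\,\E Z_1^2$. Thus, for all $\eps,K>0$,
\[
\Pro\big[|R_nVZ^{(n)}-VZ^{(n)}|\geq\eps\big]\leq\Pro\big[|R_n-1|\geq\eps/K\big]+\frac{k\,\E Z_1^2}{K^2}.
\]
Choosing first $K$ and then $n$ large makes the right-hand side smaller than $\eps$, for all $V$ at once. The L\'evy--Prokhorov distance between $\mu_V=\Law(R_nVZ^{(n)})$ and $\Law(VZ^{(n)})$ is then at most $\eps$. This distance metrizes $\mathcal M_1(\R^k)$, and $Z_1$ is symmetric, has all moments, and is non-Gaussian for $p\neq2$. So Theorem \ref{thm:C} follows from Theorem \ref{thm:D} with $Y=Z$ by exponential equivalence. \qed

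\section{Proof of Theorems \ref{thm:D} and \ref{thm:E} -- projections of product measures}\label{sec:D}

We write $\nu_A=\nu_A^Y$ and $\varphi(s)=\E e^{\ii sY_1}$. Note that $\widetilde\mu_V=\nu_V$ for $V\in\mathbb V_{k,n}$, because $VV^*=\id$. A $k\times\infty$ matrix $A$ belongs to $\cC$ if and only if
\begin{equation}\label{eq:contraction}
\sum_{j=1}^\infty\langle t,C_j(A)\rangle^2\leq|t|^2\qquad\text{for all }t\in\R^k.
\end{equation}
By Fatou's lemma, $\cC$ is a closed subset of $[-1,1]^{k\times\infty}$. In Steps 1 and 2 we assume only that $Y_1$ is centered with variance $\sigma^2\in(0,\infty)$.

\subsection{Step 1 -- Continuity in the uniform norm}

Put $h(s):=e^{\sigma^2s^2/2}\varphi(s)$, so that $h(s)=1+o(s^2)$ as $s\to0$. By independence, the characteristic function of $\nu_A$ is
\begin{equation}\label{eq:product}
\widehat\nu_A(t)=e^{-\sigma^2|t|^2/2}\prod_{j=1}^\infty h\big(\langle t,C_j(A)\rangle\big).
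\end{equation}
The product converges absolutely by \eqref{eq:contraction}. Hence $\nu_A$, like $AA^*$, depends only on the multiset of non-zero columns of $A$.

\begin{lemma}\label{lem:cont}
The map $A\mapsto\nu_A$ is continuous from $(\cC,\|\cdot\|_\infty)$ to $\mathcal M_1(\R^k)$.
\end{lemma}

\begin{proof}
Fix $t\in\R^k$ and $\eta>0$. The function $(h(x)-h(y))/(x^2+y^2)$, set equal to $0$ at the origin, is continuous on $\R^2$ and vanishes on the diagonal. By uniform continuity on compact sets, there is $\delta>0$ such that
\[
|h(x)-h(y)|\leq\eta(x^2+y^2)\qquad\text{whenever }|x|,|y|\leq|t|\text{ and }|x-y|\leq\delta.
\]
For $A,B\in\cC$ put $x_j=\langle t,C_j(A)\rangle$ and $y_j=\langle t,C_j(B)\rangle$. If $\|A-B\|_\infty$ is small enough, then $|x_j-y_j|\leq\delta$ for all $j$. Replacing the factors one at a time, and using $|h(s)|\leq e^{\sigma^2s^2/2}$ and \eqref{eq:contraction}, we obtain
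\[
\Big|\prod_jh(x_j)-\prod_jh(y_j)\Big|\leq e^{\sigma^2|t|^2}\sum_j|h(x_j)-h(y_j)|\leq2\eta\,|t|^2e^{\sigma^2|t|^2}.
\]
So $A\mapsto\widehat\nu_A(t)$ is continuous for every $t$, and L\'evy's continuity theorem applies.
\end{proof}

\subsection{Step 2 -- Sorting the columns}

We now prove Theorem \ref{thm:E}(i). The set
\[
\cC^\downarrow:=\big\{A\in\cC:|C_1(A)|\geq|C_2(A)|\geq\ldots\big\}
\]
is closed, hence compact, in the product topology. Its elements satisfy $|C_j(A)|^2\leq k/j$, because $\sum_j|C_j(A)|^2=\Tr[AA^*]\leq k$. Entrywise convergence in $\cC^\downarrow$ therefore implies uniform convergence. By Lemma \ref{lem:cont}, the map $A\mapsto\nu_A$ is continuous on $\cC^\downarrow$ in the product topology.

\medskip\noindent
\textit{Goodness.} The columns of any $A\in\cC$ tend to $0$. Listing the non-zero ones by decreasing length, with ties broken arbitrarily, gives an element of $\cC^\downarrow$ with the same $\nu_A$ and $\rate(A)$. So the infimum defining $\J(\nu)$ may be taken over the compact set $\{A\in\cC^\downarrow:\nu_A=\nu\}$, and it is attained when finite. Thus $\{\J\leq c\}$ is the continuous image of the compact set $\cC^\downarrow\cap\{\rate\leq c\}$.

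\medskip\noindent
\textit{Upper bound.} If $H\subset\mathcal M_1(\R^k)$ is closed, then so is $F:=\{A\in\cC^\downarrow:\nu_A\in H\}$, and $\inf_F\rate\geq\inf_H\J$. If $\nu_{V_{k,n}}\in H$, then sorting the $n$ columns of $V_{k,n}$ gives an element of $F$. Hence \eqref{eq:upper} yields
\[
\limsup_{n\to\infty}\frac1n\log\Pro\big[\nu_{V_{k,n}}\in H\big]\leq-\inf_H\J.
\]

\noindent
\textit{Lower bound.} Let $U\subset\mathcal M_1(\R^k)$ be open, and let $A\in\cC$ satisfy $\nu_A\in U$. By Lemma \ref{lem:cont} there is $\eps>0$ such that $\|V_{k,n}-A\|_\infty<\eps$ implies $\nu_{V_{k,n}}\in U$. Hence \eqref{eq:lower} yields
\[
\liminf_{n\to\infty}\frac1n\log\Pro\big[\nu_{V_{k,n}}\in U\big]\geq-\rate(A).
\]
The supremum of the right-hand side over all such $A$ is $-\inf_U\J$. \qed

\subsection{Step 3 -- Recovering the Gram matrix}

Assume now that $Y_1$ is non-Gaussian and has all moments. Then $\log|\varphi(s)|^2$ is smooth and even near $0$. Let $\sum_{r\geq1}c_rs^{2r}$ be its formal Taylor series, so that $c_1=-\sigma^2$. The next lemma and its proof are classical \cite{M1939,L1970}.

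\begin{lemma}[Marcinkiewicz]\label{lem:marc}
Infinitely many of the coefficients $c_r$ are non-zero.
\end{lemma}

\begin{proof}
Suppose that $c_d$ is the last non-zero coefficient, and put $q(z)=\sum_{r=1}^d(-1)^rc_rz^{2r}$. The symmetric random variable $\xi=Y_1-Y_2$ has characteristic function $|\varphi|^2$, so $\sum_{r\geq0}\E[\xi^r]z^r/r!$ is the Taylor series of the entire function $e^{q(z)}$. Monotone convergence gives $\E\cosh(x\xi)=e^{q(x)}$ for $x\in\R$, and then dominated convergence gives $\E e^{z\xi}=e^{q(z)}$ for $z\in\mathbb C$.

The first identity shows that $q\geq0$ on $\R$, so the leading coefficient of $q$ is positive. The second shows that $\Re q(z)\leq q(\Re z)$. Taking $z=\rho e^{\ii\pi/d}$ and letting $\rho\to\infty$, we obtain $1\leq\cos^{2d}(\pi/d)$, which forces $d=1$. Hence $|\varphi(s)|^2=e^{-\sigma^2s^2}$ for all $s\in\R$.

If $Y_1$ is symmetric, then $\varphi$ is real and continuous with $\varphi(0)=1$, so $\varphi(s)=e^{-\sigma^2s^2/2}$, a contradiction. In the non-symmetric case, which Theorem \ref{thm:D} does not need, the contradiction comes from Cram\'er's theorem \cite{C1936}: if a sum of two independent random variables is Gaussian, then so is each summand.
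\end{proof}

\begin{lemma}\label{lem:gram}
If $A,B\in\cC$ and $\nu_A=\nu_B$, then $AA^*=BB^*$.
\end{lemma}

\begin{proof}
Fix $t\in\R^k$. Let $\alpha_1\geq\alpha_2\geq\ldots$ list the non-zero numbers $|\langle t,C_j(A)\rangle|$ with multiplicities, followed by zeros if there are only finitely many. Define $\beta_1\geq\beta_2\geq\ldots$ from $B$ in the same way. For every $N\geq2$ we have $\log|h(u)|^2=\sum_{r=2}^Nc_ru^{2r}+O(u^{2N+2})$ as $u\to0$. Since $(\alpha_j)$ is square summable, \eqref{eq:product} gives
\[
\log|\widehat\nu_A(st)|^2=-\sigma^2|t|^2s^2+\sum_{r=2}^Nc_r\Big(\sum_j\alpha_j^{2r}\Big)s^{2r}+O(s^{2N+2}),\qquad s\to0,
\]
and likewise for $B$. By Lemma \ref{lem:marc},
\[
\sum_j\alpha_j^{2r}=\sum_j\beta_j^{2r}\qquad\text{for infinitely many }r.
\]
We have $\alpha_1^{2r}\leq\sum_j\alpha_j^{2r}\leq\alpha_1^{2r-2}|t|^2$, and similarly for $\beta$. Taking $2r$th roots and letting $r\to\infty$ therefore gives $\alpha_1=\beta_1$. Cancelling these terms and repeating, we get $\alpha_j=\beta_j$ for all $j$. Thus
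\[
\langle AA^*t,t\rangle=\sum_j\alpha_j^2=\sum_j\beta_j^2=\langle BB^*t,t\rangle.
\]
Since $t$ is arbitrary, the symmetric matrices $AA^*$ and $BB^*$ are equal.
\end{proof}

Lemma \ref{lem:gram} shows that $\J(\nu_A)=\rate(A)$ for all $A\in\cC$, which is Theorem \ref{thm:E}(ii). By \eqref{eq:rate}, this value is $-\frac12\log\det(\id-AA^*)$ when $\|AA^*\|<1$. If $\nu$ has no representation $\nu=\nu_A$ with $\|AA^*\|<1$, then $\J(\nu)=+\infty$ by definition. Together with Step 2, this proves Theorem \ref{thm:D}. \qed

\begin{rmk}
Two further facts accompany Theorem D in \cite{KP2024}. We did not need them, but both follow quickly. First, $\{\nu_A:A\in\cC\}$ is compact, being a continuous image of $\cC^\downarrow$. Second, $\nu_A$ determines the non-zero columns of $A$ up to order and signs. Indeed, by the proof of Lemma \ref{lem:gram}, it determines the function $t\mapsto\sum_j(1-\cos\langle t,C_j(A)\rangle)$. By the uniqueness of the L\'evy measure in the L\'evy--Khintchine formula, this function determines the measure $\sum_j(\delta_{C_j(A)}+\delta_{-C_j(A)})$ on $\R^k\setminus\{0\}$.
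\end{rmk}

\begin{thebibliography}{99}
\small

\bibitem{BGLR2010}
F.~Barthe, F.~Gamboa, L.-V.~Lozada-Chang, and A.~Rouault.
Generalized Dirichlet distributions on the ball and moments.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 7:319--340, 2010.

\bibitem{C1936}
H.~Cram\'er.
\"Uber eine Eigenschaft der normalen Verteilungsfunktion.
\emph{Math. Z.}, 41:405--414, 1936.

\bibitem{DZ2010}
A.~Dembo and O.~Zeitouni.
\emph{Large Deviations Techniques and Applications}.
Corrected reprint of the second edition, Springer, Berlin, 2010.

\bibitem{GKR2017}
N.~Gantert, S.~S.~Kim, and K.~Ramanan.
Large deviations for random projections of $\ell^p$ balls.
\emph{Ann. Probab.}, 45(6B):4419--4476, 2017.

\bibitem{GM2005}
A.~Guionnet and M.~Ma\"ida.
A Fourier view on the $R$-transform and related asymptotics of spherical integrals.
\emph{J. Funct. Anal.}, 222:435--490, 2005.

\bibitem{J1954}
A.~T.~James.
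Normal multivariate analysis and the orthogonal group.
\emph{Ann. Math. Statist.}, 25:40--75, 1954.

\bibitem{JKP2022}
S.~G.~G.~Johnston, Z.~Kabluchko, and J.~Prochno.
Projections of the uniform distribution on the cube: a large deviation perspective.
\emph{Studia Math.}, 264:103--119, 2022.

\bibitem{KP2024}
Z.~Kabluchko and J.~Prochno.
Large deviations for random matrices in the orthogonal group and Stiefel manifold with applications to random projections of product distributions.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 60:990--1024, 2024.
Statement numbers refer to arXiv:2110.12977.

\bibitem{KST2022}
T.~Kaufmann, H.~Sambale, and C.~Th\"ale.
Large deviations for uniform projections of $p$-radial distributions on $\ell_p^n$-balls.
arXiv:2203.00476, 2022.

\bibitem{KR2023}
S.~S.~Kim and K.~Ramanan.
Large deviation principles induced by the Stiefel manifold, and random multidimensional projections.
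\emph{Electron. J. Probab.}, 28, 2023.

\bibitem{K2007}
B.~Klartag.
A central limit theorem for convex sets.
\emph{Invent. Math.}, 168:91--131, 2007.

\bibitem{L1970}
E.~Lukacs.
\emph{Characteristic Functions}.
Second edition, Griffin, London, 1970.

\bibitem{M2007}
M.~Ma\"ida.
Large deviations for the largest eigenvalue of rank one deformations of Gaussian ensembles.
\emph{Electron. J. Probab.}, 12:1131--1150, 2007.

\bibitem{M1939}
J.~Marcinkiewicz.
Sur une propri\'et\'e de la loi de Gauss.
\emph{Math. Z.}, 44:612--618, 1939.

\bibitem{P2024}
J.~Prochno.
The large and moderate deviations approach in geometric functional analysis.
arXiv:2403.03940, 2024.

\bibitem{SZ1990}
G.~Schechtman and J.~Zinn.
On the volume of the intersection of two $L_p^n$ balls.
\emph{Proc. Amer. Math. Soc.}, 110:217--224, 1990.

\bibitem{T2025}
P.~Tuchel.
Large and moderate deviations for entries of orthogonal matrices and the Stiefel manifold.
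arXiv:2509.24538, 2025.

\end{thebibliography}

\end{document}
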